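\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\textup{Id}}
\newcommand{\kil}{\operatorname{B}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
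\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}

\title[First Laplace eigenvalue and Ricci curvature]
{First Laplace eigenvalue and Ricci curvature of compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first positive Laplace eigenvalue $\lambda_1$ of a non-flat compact homogeneous Riemannian manifold, of any dimension, is less than $2000$ times the operator norm of its Ricci tensor.
In particular, $E<\lambda_1<2000E$ for every compact homogeneous Einstein manifold with Einstein constant $E>0$.
Estimates of this kind were known for isotropy irreducible spaces.
For homogeneous manifolds of non-negative sectional curvature we obtain the optimal constant, which is $84$, and we determine when it is attained.
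\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1(M,g)$ denote the first positive eigenvalue of the Laplacian of a compact connected Riemannian manifold $(M,g)$.
Ricci curvature controls this number from below: if $\Ric=Eg$ with $E>0$, then $\lambda_1(M,g)>E$ by the theorem of Lichnerowicz.
The classical estimates from above involve the dimension, together with the diameter or the volume.
We show that, for homogeneous manifolds, Ricci curvature alone also gives an upper bound.

Recall that $(M,g)$ is \emph{isotropy irreducible} if the stabilizer of each point in the isometry group is irreducible on the tangent space, and \emph{strongly isotropy irreducible} if the identity component of the stabilizer already is.
Compact manifolds of this kind are normal homogeneous and Einstein, and they have been classified (see \cite{WZ} and the references there).
Leaving aside flat tori, Saloff-Coste \cite[p.~198]{SC} raised the following question:
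\begin{quote}
\it Is the quotient $\lambda_1/E$ bounded on the class of all compact isotropy irreducible spaces?
\end{quote}

Lauret, Rossi Bertone and Tolcachier \cite[Thm.~1.1]{LRT} used the classification to prove that $1<\lambda_1/E\leq16$ for strongly isotropy irreducible spaces.
Zhao \cite{Zhao} then answered the question.
That work gives the sharp bound $\lambda_1\leq84E$ for isotropy irreducible spaces, and $\lambda_1<8E$ for those whose stabilizers have positive dimension.

These results concern a single metric on each space, up to scaling, and its Laplacian is a Casimir operator.
Neither feature persists for general homogeneous Einstein manifolds, which are far from being classified.
Our main result removes the assumption on the isotropy representation, and also the Einstein condition.
We write
$$
\|\Ric\|=\max\{|\Ric(\xi,\xi)|:\xi\in TM,\ g(\xi,\xi)=1\}.
$$

\begin{theorem}\label{thm:main}
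Every non-flat compact connected homogeneous Riemannian manifold $(M,g)$ satisfies
$$
\lambda_1(M,g)<2000\,\|\Ric\|.
$$
In particular, every compact connected homogeneous Einstein manifold with Einstein constant $E>0$ satisfies
$$
1<\frac{\lambda_1(M,g)}{E}<2000.
$$
\end{theorem}

We find the best constant in a class which contains all normal homogeneous spaces, and hence all the spaces in Saloff-Coste's question.
By a \emph{Poincar\'e sphere} we mean the quotient of a round $\SU(2)$ by the binary icosahedral group $I^*$.

\begin{theorem}\label{thm:sharp}
Every non-flat compact connected homogeneous Riemannian manifold $(M,g)$ of non-negative sectional curvature satisfies
$$
\lambda_1(M,g)\leq84\,\|\Ric\|.
$$
Equality holds if and only if $(M,g)$ is the Riemannian product of one or more mutually isometric Poincar\'e spheres and, possibly, a flat torus with first eigenvalue at least $84\|\Ric\|$.
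\end{theorem}

\begin{remark}
The best constant in Theorem~\ref{thm:main} lies between $84$ and $2000$.
We have not determined it, even for Einstein metrics.
Since $\lambda_1\geq\pi^2/(4\diam^2)$ on compact homogeneous manifolds \cite{Li}, the theorem has the following consequence: in any dimension, a compact connected homogeneous manifold with $\|\Ric\|\diam^2\leq\pi^2/8000$ is flat.
\end{remark}

The proofs study the Gram matrix $A$ of an $L^2$-orthonormal basis of Killing fields.
We show that $A$ is the identity whenever $\lambda_1/\|\Ric\|$ is large.
The difficulty comes from the small eigenvalues of $A$, whose inverses are coefficients of the Laplacian.
To deal with them, we pair the differentials of $\Delta^{-1}(A-\Id)$ and of a truncated logarithm of $A$.
In the resulting operator the small eigenvalues contribute a term of controlled rank, while Bochner's formula bounds the Hilbert--Schmidt norm.
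Thus only their number matters, and not their size (Proposition~\ref{prop:key}).

When $A=\Id$, the manifold is a quotient of a compact group with a bi-invariant metric by a finite subgroup.
Only in this case do we use classification results, notably the solution of Larsen's conjecture by Guralnick and Tiep \cite{GT}, which depends on the classification of finite simple groups.
The bound $84$ for these quotients can also be deduced from \cite{Zhao}, and we do not claim it as new.
We prove it from published results, in a form that gives the equality case.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on Casimir eigenvalues and Killing fields.
Quotients by finite subgroups are treated in Section~\ref{sec:finite}.
Section~\ref{sec:bounds} contains the estimates for arbitrary invariant metrics and the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

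Throughout, $\Delta=-\tr\nabla^2$, integrals are taken with respect to the normalized volume, and $x_+=\max\{x,0\}$.

\subsection{Casimir eigenvalues}

Let $G$ be a compact, simply connected, simple Lie group, and let $g_{\st}$ be the metric given by minus the Killing form $\kil_\fg$.
We number simple roots and fundamental weights $\omega_i$ as in \cite{Bou}.
Let $\pi_\Lambda$ be the irreducible representation with highest weight $\Lambda$, and let $\Lambda^*$ be the highest weight of its dual.
The Casimir operator acts on $\pi_\Lambda$ by
$$
\lambda(\Lambda)=\langle\Lambda,\Lambda+2\rho\rangle ,
$$
where $\rho$ is the half-sum of the positive roots and the inner product comes from $\kil_\fg$.
For a finite subgroup $\Gamma$, the eigenvalues of $(G/\Gamma,g_{\st})$ are the numbers $\lambda(\Lambda)$ such that $\pi_\Lambda$ has a non-zero $\Gamma$-fixed vector.

Write $\mu\preceq\Lambda$ if $\Lambda-\mu$ is a (possibly empty) sum of positive roots.
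For dominant weights this implies $\lambda(\mu)\leq\lambda(\Lambda)$, because the difference is $\langle\Lambda-\mu,\Lambda+\mu+2\rho\rangle$.
For example, if $\theta$ is the highest root and $h^\vee$ the dual Coxeter number, the Casimir eigenvalues on $\fg\otimes\fg$ are at most
\begin{equation}\label{eq:three}
\lambda(2\theta)=2+2/h^\vee\leq3 .
\end{equation}
The next observation is a variant of \cite[Lem.~4.3]{LRT}.

\begin{lemma}\label{lem:reducible}
Let $V$ be a complex representation of $G$ all of whose weights are $\preceq\Lambda$, with $\Lambda$ dominant.
If $\End_\Gamma(V)\neq\End_G(V)$, then $\lambda_1(G/\Gamma,g_{\st})\leq\lambda(\Lambda+\Lambda^*)$.
In particular, this bound holds if $\pi_\Lambda|_\Gamma$ is reducible.
\end{lemma}

\begin{proof}
Some non-trivial constituent $\pi_\mu$ of $V\otimes V^*$ has a non-zero $\Gamma$-fixed vector, and $\mu\preceq\Lambda+\Lambda^*$.
\end{proof}

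\subsection{The Gram matrix of the Killing fields}\label{subsec:gram}

Now let $(M,g)$ be compact, connected and homogeneous.
Let $G$ be the identity component of its isometry group, and identify $\fg$ with the space of Killing fields.
We abbreviate
$$
\lambda_1=\lambda_1(M,g),\qquad K=\|\Ric\|.
$$
The inner product $Q(X,Y)=\int_Mg(X,Y)$ on $\fg$ is $\Ad(G)$-invariant.
On each simple ideal $\fk$ of $\fg$ we have $-\kil_\fg=b_\fk\,Q$ for some $b_\fk>0$.
We set
$$
c=3\max_{\fk}b_\fk,
$$
with $c=0$ if $\fg$ is abelian.

Let $\cS$ be the space of $Q$-symmetric endomorphisms of $\fg$, with inner product $\langle u,v\rangle=\tr(uv)$.
The norms $|\cdot|$ of tensors and operators are always Hilbert--Schmidt norms.
A map $u:M\to\cS$ is \emph{equivariant} if $u(xp)=\Ad(x)u(p)\Ad(x)^{-1}$ for all $x\in G$ and $p\in M$.
Such a map is smooth, and both $\Delta u$ and the constant map $\bar u=\int_Mu$ are equivariant.
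If $u$ and $v$ are equivariant, then $\langle u,v\rangle$, $\langle du,dv\rangle$ and $|\nabla^2u|$ are constant on $M$.
Integral formulas therefore hold pointwise:
\begin{equation}\label{eq:rayleigh}
\langle du,dv\rangle=\langle u,\Delta v\rangle,\qquad
\langle u,\bar v\rangle=\langle\bar u,\bar v\rangle,\qquad
\lambda_1\big(|u|^2-|\bar u|^2\big)\leq|du|^2 .
\end{equation}

Define $A:M\to\cS$ by
$$
Q(A(p)X,Y)=g_p(X,Y).
$$
It is equivariant and positive semidefinite, and $\bar A=\Id$.
For any function $\psi:[0,\infty)\to\R$, the map $\psi(A)$ is equivariant too.

\begin{notation}\label{not:basis}
When computing at a point $p$, we use a $Q$-orthonormal basis $\{e_i\}$ of $\fg$ with $A(p)e_i=a_ie_i$.
The eigenvalues $a_i\geq0$ do not depend on $p$.
By transitivity, the vectors $\xi_i=e_i(p)/\sqrt{a_i}$ with $a_i>0$ form an orthonormal basis of $T_pM$.
We put $\xi_i=0$ when $a_i=0$, so that $e_i(p)=\sqrt{a_i}\,\xi_i$ for all $i$.
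Finally, $\psi[a,b]=\frac{\psi(a)-\psi(b)}{a-b}$ if $a\neq b$, and $\psi[a,a]=0$.
\end{notation}

\begin{lemma}\label{lem:calculus}
For $\xi\in T_pM$, an equivariant map $u$, and a smooth function $f$, we have
\begin{gather}
(d_\xi\psi(A))_{ij}=\psi[a_i,a_j]\,(d_\xi A)_{ij},\label{eq:divided}\\
\sum_i|e_iu|^2\leq c\,|u|^2,\qquad \sum_{i,j}|e_ie_ju|^2\leq c^2|u|^2,\label{eq:casimir}\\
\Delta A\leq2KA,\label{eq:subsolution}\\
(d_{\nabla f}A)_{ij}=2\,\nabla^2f(e_i,e_j)-e_ie_jf-e_je_if.\label{eq:hessian}
\end{gather}
\end{lemma}

\begin{proof}
Equivariance gives $Xu=[\ad X,u]$ for $X\in\fg$.
If $\xi=X(p)$, then $(d_\xi\psi(A))_{ij}=(\ad X)_{ij}\,(\psi(a_j)-\psi(a_i))$, which proves \eqref{eq:divided}.

The two sums in \eqref{eq:casimir} equal $\langle\mathcal Cu,u\rangle$ and $\langle\mathcal C^2u,u\rangle$, where $\mathcal C$ is the Casimir operator of $Q$ on $\cS\subset\fg\otimes\fg$.
Split $\fg$ into its simple ideals and its center, for which we put $b=0$.
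Then $\mathcal C$ acts by $b_\fk+b_{\fk'}$ on $\fk\otimes\fk'$ if $\fk\neq\fk'$, and it is at most $3b_\fk$ on $\fk\otimes\fk$ by \eqref{eq:three}.
Hence $0\leq\mathcal C\leq c$.

Inequality \eqref{eq:subsolution} follows from Bochner's formula for a Killing field,
\begin{equation}\label{eq:bochner}
\Delta|X|^2=2\Ric(X,X)-2|\nabla X|^2 .
\end{equation}
Finally, for Killing fields $X,Y$, the gradient of $g(X,Y)$ is $-\nabla_XY-\nabla_YX$.
Together with $\nabla^2f(X,Y)=XYf-(\nabla_XY)f$, this gives \eqref{eq:hessian}.
\end{proof}

\section{First Laplace eigenvalue of quotients by finite subgroups}\label{sec:finite}

This section settles the case $A=\Id$.
We begin with simple groups.

\begin{theorem}\label{thm:finite}
Let $\Gamma$ be a finite subgroup of a compact, simply connected, simple Lie group $G$.
If $G=\SU(2)$ and $\Gamma$ is conjugate to $I^*$, then $\lambda_1(G/\Gamma,g_{\st})=21$.
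In all other cases, $\lambda_1(G/\Gamma,g_{\st})\leq17$.
\end{theorem}

The proof occupies the next three subsections.
It uses three standard facts about an irreducible character $\chi$ of $\Gamma$ \cite[(3.11), (6.15), (3.7)]{Isaacs}.
The degree $\chi(1)$ divides $|\Gamma|$, and it divides the index of every abelian normal subgroup.
Moreover, $[\Gamma:C_\Gamma(x)]\,\chi(x)/\chi(1)$ is an algebraic integer for all $x\in\Gamma$.

\subsection{Types $A_1$ and $G_2$}

For $\SU(2)$ we have $\lambda(k\omega_1)=k(k+2)/8$.
The first non-constant polynomial invariant of $I^*$ on $\C^2$ is Klein's form of degree $12$, so $\lambda_1(\SU(2)/I^*,g_{\st})=21$.
For any other $\Gamma$, the image in $\SO(3)$ is cyclic, dihedral, tetrahedral or octahedral, and its irreducible representations have degree at most $3$.
Thus $\pi_{4\omega_1}|_\Gamma$ is reducible, and Lemma~\ref{lem:reducible} gives the bound $\lambda(8\omega_1)=10$.

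Feit and Thompson \cite{FT} proved that a finite group with a faithful complex representation of degree less than $(p-1)/2$, with $p$ prime, has a normal abelian Sylow $p$-subgroup.
For $\Gamma\subset\operatorname{G}_2\subset\SO(7)$ this applies with $p=17$.
Since $\dim\pi_{6\omega_1}=714=42\cdot17$, the restriction $\pi_{6\omega_1}|_\Gamma$ is reducible.
We obtain the bound $\lambda(12\omega_1)=17$.

\subsection{Classical types other than $A_1$ and $D_4$}

Here $G$ covers one of $\SU(N)$ with $N\geq3$, $\Sp(N/2)$ with $N\geq6$, or $\SO(N)$ with $N=5,7$ or $N\geq9$.
Let $V=\C^N$, and let $\mathcal G$ be $\GL(V)$, $\Sp(V)$ or $\operatorname{O}(V)$, respectively.
Then $\End_G(V^{\otimes4})=\End_{\mathcal G}(V^{\otimes4})$.
In the orthogonal case this holds because $N$ is odd or $N>8$.

By \cite[Thm.~1.4]{GT} for $N\geq5$, and \cite[Cor.~2]{BNRT} for $N=3,4$, every finite subgroup $\Gamma'$ of $\mathcal G$ satisfies
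$$
\dim\End_{\Gamma'}(V^{\otimes4})>\dim\End_{\mathcal G}(V^{\otimes4}),
$$
with the single exception of $\Gamma'=2.J_2$ in $\Sp(\C^6)$.
Apart from this exception, Lemma~\ref{lem:reducible} gives the bound $\lambda(4\omega_1+4\omega_1^*)$, which in the three cases equals
$$
\frac{4(N+3)}{N}\leq8,\qquad\frac{4(N+8)}{N+2}\leq7,\qquad\frac{4(N+6)}{N-2}\leq\frac{44}3 .
$$
The order $2^8\,3^3\,5^2\,7$ of $2.J_2$ is not divisible by $\dim\pi_{6\omega_1}=462=42\cdot11$.
So in the exceptional case we get the bound $\lambda(12\omega_1)=27/2$.

\subsection{Types $D_4$, $F_4$, $E_6$, $E_7$ and $E_8$}

For these types $p=h+1$ is prime, where $h$ is the Coxeter number.
The degrees of the Weyl group $W$ satisfy $d_1\leq\dots\leq d_{r-1}<d_r=h$, so $p$ does not divide $|W|=d_1\cdots d_r$.

\begin{table}[ht]
\caption{Data for the remaining types. Here $m=\max_i\lambda(\omega_i+\omega_i^*)$, and coroots are given by their coefficients in the simple coroots.}\label{table}
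\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{cccccc}
Type&$p$&$m$&$\Lambda_0$&$\lambda(\Lambda_0+\Lambda_0^*)$&Two coroots with $\langle\Lambda_0+\rho,\alpha^\vee\rangle=p$\\ \hline\hline
$D_4$&$7$&$7/3$&$4\omega_1$&$28/3$&$1110,\ 1101$\\
$F_4$&$13$&$14/3$&$6\omega_4$&$46/3$&$1321,\ 2221$\\
$E_6$&$13$&$9/2$&$5\omega_1$&$65/6$&$112211,\ 111221$\\
$E_7$&$19$&$20/3$&$6\omega_7$&$15$&$1223221,\ 1123321$\\
$E_8$&$31$&$11$&$4\omega_1$&$248/15$&$22454321,\ 23354321$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{cl}
Type&Dimensions of the fundamental representations\\ \hline\hline
$D_4$&$8,\ 28,\ 8,\ 8$\\
$F_4$&$52,\ 1274,\ 273,\ 26$\\
$E_6$&$27,\ 78,\ 351,\ 2925,\ 351,\ 27$\\
$E_7$&$133,\ 912,\ 8645,\ 365750,\ 27664,\ 1539,\ 56$\\
$E_8$&$3875,\ 147250,\ 6696000,\ 6899079264,\ 146325270,\ 2450240,\ 30380,\ 248$\\ \hline
\end{tabular}
\end{table}

Suppose that $\lambda_1(G/\Gamma,g_{\st})>17$.
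By Lemma~\ref{lem:reducible} and Table~\ref{table}, $\Gamma$ is irreducible on $\pi_{\Lambda_0}$ and on all fundamental representations.
It is also irreducible on $\pi_{2\omega}$ for each minuscule weight $\omega$, since $\lambda(2\omega+2\omega^*)\leq11/3$.
In Weyl's formula for $\dim\pi_{\Lambda_0}$, two factors of the numerator equal $p$, while all factors of the denominator are smaller than $p$.
Hence a Sylow $p$-subgroup $P$ of $\Gamma$ has order at least $p^2$.
A finite nilpotent subgroup of $G$ normalizes a maximal torus \cite{BS}.
As $p\nmid|W|$, the group $P$ lies in a maximal torus $T$.

Let $x\in P$ have order $q>1$, and let $\zeta$ be a primitive $q$-th root of unity.
We claim that
\begin{equation}\label{eq:congruence}
\chi(x)\equiv\chi(1)\pmod{p\Z[\zeta]}\qquad\text{for every virtual character $\chi$ of $G$.}
\end{equation}
It suffices to check this for the fundamental characters, which generate the representation ring.
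Since $P$ is abelian, $[\Gamma:C_\Gamma(x)]$ is prime to $p$.
Therefore $\chi(x)\equiv0\equiv\chi(1)$ whenever $\chi|_\Gamma$ is irreducible and $p\mid\chi(1)$.
This covers all fundamental characters except the minuscule ones, of degrees $8$, $27$ and $56$.
For those we have, respectively,
$$
\chi^2=1+\chi_{28}+\chi_{35},\qquad
\chi^2=\overline\chi+\chi_{351}+\chi_{351}',\qquad
\chi^2=1+\chi_{133}+\chi_{1539}+\chi_{1463}.
$$
The subscripts are degrees, all divisible by $p$, and the corresponding highest weights are fundamental or twice a minuscule weight.
Thus $\chi(x)^2\equiv1$ in the first and third cases, and $\chi(x)^4\equiv\chi(x)$ in the second.
Also $\chi(1)\equiv\pm1$.
In the local ring $\Z[\zeta]/(p)$, the element $y=\chi(x)/\chi(1)$ is congruent to $1$ modulo the maximal ideal, and it satisfies $y^6=1$.
As $1+y+\dots+y^5$ is a unit, $y=1$.
This proves \eqref{eq:congruence}.
The following lemma now contradicts $|P|\geq p^2$, and completes the proof of Theorem~\ref{thm:finite}.

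\begin{lemma}
If all non-trivial elements of a finite $p$-subgroup $P$ of $T$ satisfy \eqref{eq:congruence}, then $|P|\leq p$.
\end{lemma}

\begin{proof}
Let $\PP$ be the weight lattice and $U=\Hom(\PP,\F_p)$.
Because $p\nmid|W|$, the algebra of $W$-invariant polynomials on $U$ is freely generated by forms $f_1,\dots,f_r$ \cite[Ch.~V, \S5]{Bou}.
Their degrees are $d_1,\dots,d_r$, since averaging over $W$ is defined over $\Z_{(p)}$.
Their only common zero over $\overline\F_p$ is the origin.

Given $x\in P$ of order $q>1$, choose $\ell\in\Hom(\PP,\Z)$ with $e^\mu(x)=\zeta^{\ell(\mu)}$ for all $\mu\in\PP$.
Its reduction $X\in U$ is non-zero.
Identify $\Z[\zeta]/(p)$ with $\F_p[z]/(z^{q-q/p})$ through $\zeta=1+z$, and apply \eqref{eq:congruence} to $\sum_{w\in W}e^{w\mu}$.
We get $\sum_w\binom{\ell(w\mu)}{k}\equiv0\pmod p$ for $1\leq k<q-q/p$, and hence $\sum_wX(w\mu)^k=0$ in the same range.
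For $k<p$, the $k$-th powers of linear forms span all forms of degree $k$.
Consequently,
$$
f_i(X)=0\qquad\text{whenever }d_i<q-q/p .
$$

If $q\geq p^2$, this forces $X=0$, which is impossible.
So $P$ has exponent at most $p$, and it is identified with a subspace of $U$ on which $f_1,\dots,f_{r-1}$ vanish.
Suppose that this subspace contains a plane.
These forms have degree less than $p$, so they restrict to the zero polynomial on the plane.
The restriction of $f_r$ has a non-trivial zero over $\overline\F_p$, a contradiction.
\end{proof}

\subsection{Arbitrary bi-invariant metrics}

We return to the notation of \S\ref{subsec:gram}.

\begin{proposition}\label{prop:A=I}
If $(M,g)$ is not flat and $A=\Id$, then $\lambda_1\leq84K$.
If equality holds, then $(M,g)$ is one of the products in Theorem~\ref{thm:sharp}.
\end{proposition}

\begin{proof}
Evaluation $(\fg,Q)\to T_pM$ is an isometry for every $p$.
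Thus
$$
M=(T_0\times G_1\times\dots\times G_k)/\Gamma
$$
with the metric induced by $Q$, where $T_0$ is a torus, the $G_i$ are simple and simply connected, $\Gamma$ is finite, and $k\geq1$.
Here $\Ric=-\frac14\kil_\fg$, so $b_i:=b_{\fg_i}\leq4K$.
Let $\Gamma_i$ be the projection of $\Gamma$ to $G_i$.
Pulling back eigenfunctions and using Theorem~\ref{thm:finite}, we obtain
$$
\lambda_1\leq b_i\,\lambda_1(G_i/\Gamma_i,g_{\st})\leq84K\qquad\text{for every }i.
$$

Assume that equality holds.
Then $b_i=4K$ and $(G_i,\Gamma_i)=(\SU(2),I^*)$ for all $i$.
Put $I=I^*/\{\pm1\}$, the alternating group of degree five.
By Goursat's lemma, the image of $\Gamma$ in two factors $I\times I$ is either everything or the graph of an automorphism.
The restriction of $\pi_{4\omega_1}$ to $I$ is its unique irreducible representation of degree $5$.
So a graph fixes a non-zero vector in the outer tensor product $\pi_{4\omega_1}\widehat\otimes\,\pi_{4\omega_1}$.
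As $\lambda(4\omega_1)=3$, this would give $\lambda_1\leq24K$.

Hence $\Gamma$ maps onto every pair of factors of $I^k$.
Since $I$ is non-abelian and simple, it maps onto $I^k$.
Since $I^*$ is perfect, the commutator subgroup of $\Gamma$ is $(I^*)^k$.
Therefore $\Gamma=\Gamma_0\times(I^*)^k$ with $\Gamma_0\subset T_0$, as required.
\end{proof}

\section{Uniform bounds for the first eigenvalue}\label{sec:bounds}

We keep the notation of \S\ref{subsec:gram}.
Our task is to bound $\lambda_1/K$ when $A\neq\Id$.

\subsection{Consequences of the upper Ricci bound}

The first lemma controls the Casimir operator of $Q$, and the second controls the large eigenvalues of $A$.

\begin{lemma}\label{lem:c}
If $\lambda_1>2K$, then $\displaystyle c\leq\frac{12K}{1-2K/\lambda_1}$.
\end{lemma}

\begin{proof}
Let $\fk$ be a simple ideal of dimension $m$.
Let $A'$ be the compression of $A$ to $\fk$, and let $r$ be its rank.
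The map $A'\geq0$ is equivariant, has mean $\Id_\fk$, and satisfies $\Delta A'\leq2KA'$.
By \eqref{eq:rayleigh}, $\lambda_1(|A'|^2-m)\leq2K|A'|^2$.
Since $\tr A'=m$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rank}
r\geq m^2/|A'|^2\geq(1-2K/\lambda_1)\,m .
\end{equation}

In this proof only, let $e_1,\dots,e_m$ be a $Q$-orthonormal eigenbasis of $A'(p)$, with eigenvalues $a_i$.
The numbers $\gamma_{ijk}=Q([e_i,e_j],e_k)^2$ are symmetric in their indices, and $\sum_{j,k}\gamma_{ijk}=b_\fk$.
For Killing fields, Koszul's formula reads
$$
2g(\nabla_XY,Z)=g([X,Y],Z)+g([X,Z],Y)+g(X,[Y,Z])
$$
(see \cite[Ch.~7]{Besse}).
It yields $4g_p(\nabla_{e_j}e_i,e_k)^2=\gamma_{ijk}(a_j+a_k-a_i)^2$.
Hence, at $p$,
$$
4\sum_i|\nabla e_i|^2\geq\sum_{i,j,k}\gamma_{ijk}\,q_{ijk},
\qquad
q_{ijk}:=\begin{cases}\dfrac{(a_j+a_k-a_i)^2}{a_ja_k}&\text{if }a_ja_k>0,\\[2mm]0&\text{otherwise.}\end{cases}
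$$

We claim that $q_{ijk}+q_{jki}+q_{kij}\geq3$ if $\gamma_{ijk}\neq0$ and $a_i,a_j,a_k$ are not all zero.
If all three are positive, this is Schur's inequality
$$
\sum_{\rm cyc}x(y+z-x)^2-3xyz=\sum_{\rm cyc}x(x-y)(x-z)\geq0 .
$$
If $a_i=0$, then $e_i$ vanishes at $p$, so $\ad e_i$ commutes with $A'(p)$.
Then $a_j=a_k>0$ and $q_{ijk}=4$.
This proves the claim.

It follows that $4\sum_i|\nabla e_i|^2\geq b_\fk r$ at every point, the left-hand side being independent of the orthonormal basis.
On the other hand, integrating \eqref{eq:bochner} gives $\int_M|\nabla e_i|^2\leq K$.
Thus $b_\fk r\leq4Km$, and \eqref{eq:rank} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tail}
For $t>1$, the map $w=(A-t\,\Id)_+$ satisfies $(1-1/t)\,\lambda_1|w|^2\leq2K\langle w,A\rangle$.
\end{lemma}

\begin{proof}
The divided differences of $a\mapsto(a-t)_+$ lie in $[0,1]$, and $w\geq0$.
By \eqref{eq:divided} and \eqref{eq:subsolution},
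$$
|dw|^2\leq\langle dw,dA\rangle=\langle w,\Delta A\rangle\leq2K\langle w,A\rangle .
$$
Let $\Pi$ be the spectral projection of $A$ for $(t,\infty)$, so that $w=w\Pi$ and $\Pi\leq A/t$.
Using $\bar A=\Id$, we get
$$
|\bar w|^2=\tr(w\Pi\bar w)\leq|w|\,\langle\Pi,\bar w^2\rangle^{1/2}\leq t^{-1/2}|w|\,\langle A,\bar w^2\rangle^{1/2}=t^{-1/2}|w|\,|\bar w| .
$$
Thus $|\bar w|^2\leq|w|^2/t$, and the assertion follows from \eqref{eq:rayleigh}.
\end{proof}

\subsection{Non-negative sectional curvature}

In this case $\sqrt A$ is a good test function.

\begin{proposition}\label{prop:sec}
If $(M,g)$ has non-negative sectional curvature and $A\neq\Id$, then $\lambda_1<54K$.
\end{proposition}

\begin{proof}
Let $u=\sqrt A-\Id\neq0$.
Averaging $u^2=A-\Id-2u$ shows that $\overline{u^2}=-2\bar u$.
Hence $0\leq-\bar u\leq\Id$, and
\begin{equation}\label{eq:half}
|\bar u|^2\leq-\tr\bar u=\tfrac12|u|^2 .
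\end{equation}

Fix $p$ and use Notation~\ref{not:basis}.
Let $\kappa_{ij}\geq0$ be the sectional curvature of the plane spanned by $\xi_i$ and $\xi_j$, with $\kappa_{ij}=0$ if they do not span a plane.
The rows and columns of $(\kappa_{ij})$ have sums at most $K$.
The function $\sum_i|e_i|^2=\tr A$ is constant, and Killing fields are Jacobi fields along geodesics.
Differentiating twice along the geodesic with initial velocity $\xi_j$, we obtain
$$
\sum_i|\nabla_{\xi_j}e_i|^2=\sum_ia_i\kappa_{ij}.
$$
For fixed $j$, put $m_{ik}=g(\nabla_{\xi_j}e_i,\xi_k)$.
Then $(d_{\xi_j}A)_{ik}=\sqrt{a_k}\,m_{ik}+\sqrt{a_i}\,m_{ki}$.
By \eqref{eq:divided}, the entry $(d_{\xi_j}u)_{ik}$ is zero or a convex combination of $m_{ik}$ and $m_{ki}$.
Therefore
$$
|d_{\xi_j}u|^2\leq2\sum_{i,k}m_{ik}^2=2\sum_ia_i\kappa_{ij}.
$$

Let $\beta_j=(1-\frac32a_j)_+\in[0,1]$.
We have $1\leq\frac32a_j+\beta_j$ and $\beta_ja_i\leq\frac43\beta_j+(a_i-\frac43)_+$.
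With \eqref{eq:casimir}, these give
\begin{align*}
|du|^2&\leq\tfrac32\sum_j|e_ju|^2+2\sum_{i,j}\beta_ja_i\kappa_{ij}\\
&\leq\tfrac32c\,|u|^2+2K\sum_i\Big((\tfrac43-2a_i)_++(a_i-\tfrac43)_+\Big).
\end{align*}
At most one of the two terms in each summand is non-zero, and it is at most $4(\sqrt{a_i}-1)^2$, because
$$
4(x-1)^2-(\tfrac43-2x^2)=6(x-\tfrac23)^2,\qquad 4(x-1)^2-(x^2-\tfrac43)=3(x-\tfrac43)^2 .
$$
So $|du|^2\leq(\frac32c+8K)|u|^2$.
Now \eqref{eq:rayleigh} and \eqref{eq:half} yield $\lambda_1\leq3c+16K$.
If $\lambda_1\geq54K$, then $c\leq\frac{162}{13}K$ by Lemma~\ref{lem:c}.
This gives $0<\lambda_1\leq\frac{694}{13}K<54K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The inequality, and the necessity of the condition for equality, follow from Propositions~\ref{prop:A=I} and \ref{prop:sec}.
Conversely, $(\SU(2)/I^*,g_{\st})$ has first eigenvalue $21$ and Einstein constant $\frac14$, and the first eigenvalue of a product is the least of those of its factors.
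\end{proof}

\subsection{Arbitrary homogeneous metrics}

Without a bound on the sectional curvature, we have no such estimate of $|d_{\xi_j}u|$ when $a_j$ is small.
The following inequality takes its place.

\begin{proposition}\label{prop:key}
Let $s>0$ and $\psi(a)=\log\max\{a,s\}$.
Set $u=\psi(A)$ and $D=A-\Id$, and let $n_s$ be the number of indices $i$ with $a_i\leq s$.
Then
$$
\langle D,u\rangle\leq2\left(\sqrt{1+\frac K{\lambda_1}}+\frac{c}{s\lambda_1}\right)\sqrt{n_s}\,|D|+\frac{c}{s\lambda_1}\,|D|\,|u| .
$$
\end{proposition}

\begin{proof}
Since $\bar D=0$, there is a unique $v:M\to\cS$ with $\Delta v=D$ and $\bar v=0$.
By uniqueness, $v$ is equivariant.
We have $|v|\leq|D|/\lambda_1$ and $|dv|^2=\langle v,D\rangle\leq|D|^2/\lambda_1$.
Let $v_\alpha$ be the components of $v$ in an orthonormal basis of $\cS$.
Applying to each of them the integrated Bochner formula
$$
\int_M|\nabla^2f|^2=\int_M(\Delta f)^2-\int_M\Ric(\nabla f,\nabla f),
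$$
we get
\begin{equation}\label{eq:hess-v}
|\nabla^2v|^2\leq(1+K/\lambda_1)\,|D|^2 .
\end{equation}

Fix $p$, and consider the operator $L=dv_p\circ(du_p)^*$ on $\cS$.
In Notation~\ref{not:basis},
$$
L(z)=\sum_{a_i>0}\frac1{a_i}\,\langle e_iu,z\rangle\,e_iv ,
\qquad
\tr L=\langle du,dv\rangle=\langle D,u\rangle .
$$
Let $\Pi$ be the orthogonal projection of $\cS$ onto the span of the vectors $(e_iv)(p)$ with $a_i\leq s$.
Its rank is at most $n_s$, so $\tr(\Pi L)\leq\sqrt{n_s}\,|L|$.
Only the terms with $a_i>s$ survive in $(\Id-\Pi)L$.
By \eqref{eq:casimir},
\begin{equation}\label{eq:trace}
\langle D,u\rangle\leq\sqrt{n_s}\,|L|+\frac1s\sum_i|e_iu|\,|e_iv|\leq\sqrt{n_s}\,|L|+\frac cs\,|u|\,|v| .
\end{equation}

It remains to estimate $|L|^2=\sum_\alpha|d_{\nabla v_\alpha}u|^2$.
By \eqref{eq:divided} and \eqref{eq:hessian}, at $p$ we have
$$
(d_{\nabla v_\alpha}u)_{ij}
=2\,\psi[a_i,a_j]\sqrt{a_ia_j}\;\nabla^2v_\alpha(\xi_i,\xi_j)
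-\psi[a_i,a_j]\,\big(e_ie_jv_\alpha+e_je_iv_\alpha\big).
$$
Clearly $0\leq\psi[a,b]\leq1/s$.
Moreover, $\psi[a,b]\sqrt{ab}\leq1$, since for $a,b>0$ the inequality between the geometric and logarithmic means gives
$$
|\psi(a)-\psi(b)|\leq|\log a-\log b|\leq|a-b|/\sqrt{ab}.
$$
The triangle inequality in the indices $(\alpha,i,j)$ and \eqref{eq:casimir} now give
\begin{equation}\label{eq:HS}
|L|\leq2|\nabla^2v|+\frac2s\Big(\sum_{i,j}|e_ie_jv|^2\Big)^{1/2}\leq2|\nabla^2v|+\frac{2c}s\,|v| .
\end{equation}
The assertion follows from \eqref{eq:hess-v}, \eqref{eq:trace}, \eqref{eq:HS} and $|v|\leq|D|/\lambda_1$.
\end{proof}

Proposition~\ref{prop:key} and Lemma~\ref{lem:tail} involve $A$ only through its eigenvalues.
This reduces the main theorem to an inequality in one real variable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound in the Einstein case is that of Lichnerowicz.
For the upper bound, suppose that $\lambda_1\geq2000K$.
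We will show that $A=\Id$.
Then $0<\lambda_1\leq84K$ by Proposition~\ref{prop:A=I}, which is a contradiction.

Take $s=1/20$.
Lemma~\ref{lem:c} gives $c/(s\lambda_1)\leq240/1998<0.121$, and $\sqrt{1+K/\lambda_1}<1.001$.
By Proposition~\ref{prop:key} and the inequality between the arithmetic and geometric means,
$$
\langle D,u\rangle\leq\tfrac94\sqrt{n_s}\,|D|+\tfrac18|D|\,|u|
\leq\tfrac74n_s+\big(\tfrac{81}{112}+\tfrac18\big)|D|^2+\tfrac1{32}|u|^2 .
$$
Note that $\frac{81}{112}+\frac18<0.85$.
For $a\geq0$, define
\begin{align*}
F(a)&=(a-1)\psi(a)-\tfrac1{32}\psi(a)^2-0.85\,(a-1)^2-\tfrac74\,\mathbf 1_{[0,s]}(a),\\
\Phi(a)&=4\phi(a)\Big(\phi(a)-\frac a{100}\Big),\qquad\text{where }\phi(a)=\big(a-\tfrac{10}9\big)_+ .
\end{align*}
We have just seen that $\sum_iF(a_i)\leq0$.
Lemma~\ref{lem:tail} with $t=10/9$ gives $\sum_i\Phi(a_i)\leq0$.
As $F(1)=\Phi(1)=0$, it suffices to prove that
\begin{equation}\label{eq:scalar}
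F(a)+\Phi(a)>0\qquad\text{for all }a\geq0,\ a\neq1 .
\end{equation}

If $a\leq s$, then $\Phi(a)=0$ and $x=1-a\in[0.95,1]$.
Since $2.99<\log20<3$,
$$
F(a)\geq2.99x-0.85x^2-\tfrac9{32}-\tfrac74 .
$$
The right-hand side is increasing on $[0.95,1]$ and exceeds $0.04$ at $x=0.95$.

For $a>s$ with $a\neq1$, we write
$$
F(a)=(a-1)^2\Big(r-\frac{r^2}{32}-0.85\Big),\qquad r=\frac{\log a}{a-1},
$$
where $r$ is a decreasing function of $a$.
If $s<a\leq\frac54$, then $0.89\leq r\leq3.2$, and so $F(a)\geq0.015\,(a-1)^2$.
This proves \eqref{eq:scalar} for $a\leq\frac{10}9$, where $\Phi$ vanishes.
For $\frac{10}9\leq a\leq\frac54$, it gives $F(a)\geq\frac1{5400}$, whereas $\Phi(a)\geq-(a/100)^2\geq-\frac1{6400}$.

Finally, let $a\geq\frac54$.
Then $0<r<1$, so $F(a)\geq-0.85\,(a-1)^2$.
Furthermore, $\phi(a)\geq\frac59(a-1)$ and $\frac a{100}\leq\frac1{20}(a-1)$, so $\Phi(a)\geq\frac{10}9(a-1)^2$.
This establishes \eqref{eq:scalar}.
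Hence every $a_i$ equals $1$, that is, $A=\Id$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNRT}
E.~Bannai, G.~Navarro, N.~Rizo, P.~H.~Tiep.
\emph{Unitary $t$-groups.}
J. Math. Soc. Japan \textbf{72} (2020), 909--921.

\bibitem{Besse}
A.~L.~Besse.
\emph{Einstein manifolds.}
Springer, Berlin, 1987.

\bibitem{BS}
A.~Borel, J.-P.~Serre.
\emph{Sur certains sous-groupes des groupes de Lie compacts.}
Comment. Math. Helv. \textbf{27} (1953), 128--139.

\bibitem{Bou}
N.~Bourbaki.
\emph{Lie groups and Lie algebras. Chapters 4--6.}
Springer, Berlin, 2002.

\bibitem{FT}
W.~Feit, J.~G.~Thompson.
\emph{Groups which have a faithful representation of degree less than $(p-1)/2$.}
Pacific J. Math. \textbf{11} (1961), 1257--1262.

\bibitem{GT}
R.~M.~Guralnick, P.~H.~Tiep.
\emph{Decompositions of small tensor powers and Larsen's conjecture.}
Represent. Theory \textbf{9} (2005), 138--208.

\bibitem{Isaacs}
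I.~M.~Isaacs.
\emph{Character theory of finite groups.}
Academic Press, New York, 1976.

\bibitem{LRT}
E.~A.~Lauret, F.~Rossi Bertone, A.~Tolcachier.
\emph{First Laplace eigenvalue of strongly isotropy irreducible spaces.}
arXiv:2511.14463 (2025).

\bibitem{Li}
P.~Li.
\emph{Eigenvalue estimates on homogeneous manifolds.}
Comment. Math. Helv. \textbf{55} (1980), 347--363.

\bibitem{SC}
L.~Saloff-Coste.
\emph{Analysis on compact Lie groups of large dimension and on connected compact groups.}
Colloq. Math. \textbf{118} (2010), 183--199.

\bibitem{WZ}
M.~Wang, W.~Ziller.
\emph{On isotropy irreducible Riemannian manifolds.}
Acta Math. \textbf{166} (1991), 223--261.

\bibitem{Zhao}
G.~Zhao.
\emph{Stochastic operator algebras: intrinsic cumulant geometry.}
arXiv:2606.29292 (2026).

\end{thebibliography}

\end{document}
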